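# Pseudo-transition in mixed spin-1/2 and spin-1 nanowires of arbitrary circumference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-1/2 Ising chain surrounded by a spin-1 Blume–Capel shell of even circumference $n\ge4$ is studied rigorously. Below a temperature that does not depend on $n$, we prove that the leading transfer matrix eigenvalues form an avoided crossing with gap $\exp[-n(J_s/2T+O(\ln(J_s/T)))]$. This yields the scaling forms of the quadrupole, energy, specific heat and correlation lengths, with error bounds. For fixed $n$, the specific heat peak diverges as $T\to0$ if and only if $\min(J_c/2,\,2J_s+J_1)\le nJ_s/4$, which for the hexagonal wire reads $J_c\le3J_s$. For $n\to\infty$ at fixed temperature, the pseudo-transition becomes a true first-order transition.

## I. Introduction

Core–shell magnetic nanowires are often modeled by an Ising chain inside a tube of Blume–Capel spins. For the hexagonal wire with unit couplings, mean-field theory predicts a first-order line starting at the crystal field $D=-2.5$ [1], although such a transition is forbidden in one dimension [2]. Pimenta, Rojas and de Souza [3] diagonalized the transfer matrix numerically and found a pseudo-transition [4] instead: a steep but smooth step in the energy, with a giant specific heat peak. They also noticed that three definitions of the pseudo-critical temperature nearly coincide.

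Rojas later described this wire by a low-rank effective matrix [5], and developed a two-sector theory relating pseudo-transitions to phase coexistence [6]. That theory assumes that two eigenvalues are isolated from the rest, that no cheaper process bypasses the minimal interface, and that the two branches cross transversally. Exponentially narrow crossovers at fixed temperature are also known in exactly solvable decorated ladders [7].

The two-level form itself goes back to finite-size scaling in cylinders [8]. Borgs and Imbrie proved it by cluster expansions for short-range models [9], and Borgs obtained a three-level version for the Potts model [10]. The nanowire falls outside that setting. Each core spin has $n$ shell neighbors, and in one phase a wall across the whole wire costs only $J_c/2$, however large $n$ is.

Here we derive the spectral picture from the Hamiltonian, for all positive couplings and uniformly in $n$. We then find which couplings produce a giant peak, and what happens in wide wires. The tools are chessboard estimates [11] and a decomposition into excursions between reference states, an idea borrowed from metastability theory [12].

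Section II introduces the model, Sec. III treats the spectrum, and Sec. IV gives the thermodynamics. Section V concludes, and two lemmas are proved in the appendices.

## II. Nanowire Hamiltonian

With $\sigma_i=\pm\frac12$, $S_{j,i}\in\{0,\pm1\}$ and periodic boundaries,

$$H=-\sum_{i=1}^N\Big\{J_c\sigma_i\sigma_{i+1}+\sum_{j=1}^n\big[J_1\sigma_iS_{j,i}+J_sS_{j,i}(S_{j,i+1}+S_{j+1,i})+DS_{j,i}^2\big]\Big\}.\tag1$$

We set $J_s=k_B=1$, fix $J_1,J_c>0$, and take $n\ge4$ even. Reference [3] concerns $n=6$ and $J_1=J_c=1$.

### A. Zero temperature phase diagram

Put $\tau_{j,i}=2\sigma_iS_{j,i}$ and $d=D+2+J_1/2$. Completing squares on the shell bonds gives, up to a constant,

$$H=\tfrac12\sum_{\langle uv\rangle}(S_u-S_v)^2+J_1N_-+\tfrac12J_cN_w-d\sum_uS_u^2 .\tag2$$

Here $N_-$ counts sites with $\tau=-1$, and $N_w$ counts core walls, where $\sigma_i\ne\sigma_{i+1}$. The ground state is ferrimagnetic ($\tau\equiv0$) for $d<0$ and ferromagnetic ($\tau\equiv1$) for $d>0$.

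With $\beta=1/T$, we write

$$x=e^{-\beta/2},\qquad y=e^{-\beta J_1},\qquad \eta=e^{-\beta J_c/2},\qquad \zeta=\beta d .$$

Constants $c$, and those implied by $O(\cdot)$, depend only on $J_1$ and $J_c$ unless $n$ is declared fixed. The symbol $K$ stands for $\beta^{cn}$, with $c$ sufficiently large and possibly changing between occurrences. We assume $T\le T_1$, where $T_1$ is small. Since $Kx^n=(\beta^ce^{-\beta/2})^n$, one choice of $T_1$ makes this quantity small for all $n$.

## III. Nanowire transfer matrix

Global spin reversal splits the symmetrized transfer matrix into an even block $V$ and an odd block $\tilde V$. Both are indexed by rings $\tau\in\{0,\pm1\}^n$:

$$V(\tau,\tau'),\ \tilde V(\tau,\tau')=b(\tau)b(\tau')\big[x^{|\tau-\tau'|^2}\pm\eta\,x^{|\tau+\tau'|^2}\big],\tag3$$

where $b(\tau)^2=x^{\sum_j(\tau_j-\tau_{j+1})^2}y^{m(\tau)}e^{\zeta|\tau|^2}$ and $m(\tau)$ counts the entries $-1$. The full matrix is positive definite, with eigenvalues $\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$. We denote the two largest eigenvalues of $V$ by $\lambda_+=\lambda_1$ and $\lambda_-$.

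Call the rings $\tau\equiv0$ and $\tau\equiv1$ *flat*, and label them $a=0,1$. Let $\Lambda_a$ be the largest eigenvalue of $V$ after the other flat ring is deleted. Set

$$\delta=\ln(\Lambda_1/\Lambda_0).$$

### A. Leading eigenvalues behavior

**Theorem 1.** There is $T_1>0$ such that the following holds for all $T\le T_1$ and all even $n\ge4$.

(a) In $|\zeta|\le5$, $\delta$ has exactly one zero, $\zeta_p=\beta d_p(T)$. The pseudo-critical line $d_p(T)$ is analytic, and on it $\partial_\zeta\ln\Lambda_a=n(a+O(T))$.

(b) Fix a point $(\beta_*,\zeta_*)$ of this line, and let $2w=\ln(\lambda_+/\lambda_-)$ there. Then

$$x^n/K\le w\le Kx^n.\tag4$$

In the complex polydisc of radius $1/K$ around the point, $\ln\Lambda_a$ is analytic and $O(K)$, and

$$\ln\lambda_\pm=g\pm\sqrt{\delta^2/4+r}.\tag5$$

Here $g$ and $r$ are analytic, $g=\frac12\ln(\Lambda_0\Lambda_1)+O(Kw^2)$ and $r=O(Kw^2)$. At the center, $r=w^2$.

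(c) If $n>J_c$, then at real points of the polydisc with $|\delta|\le\eta/K$, the eigenvalue $\lambda_2$ is odd and

$$\lambda_3=\lambda_-,\qquad\lambda_2=\Lambda_1+O(Kw^2/\eta).\tag6$$

The proof uses two lemmas. Define $u(\tau)=\min(|\tau|^2,n-|\tau|^2)/n$, and call a ring *close to $a$* if $\big||\tau|^2-an\big|\le Tn$.

**Lemma 1.** In the infinite wire:

(i) The probability that $S\equiv0$ on ring $0$ and $S^2\equiv1$ on ring $k$ is at most $k(cx)^n$. The probability that $S\equiv1$ on ring $0$ and $S\equiv-1$ on ring $k$ is at most $k^2(cx)^{2n}$.

(ii) $\big\langle\exp\sum_{i=1}^ku(\tau_i)\big\rangle\le e^{cxk}$.

**Lemma 2.** There is $\gamma=1/K$ with the following property for $|\zeta|\le5$. Delete one or both flat rings from $V$, and let $\omega$ and $\varphi$ be the resulting Perron eigenvalue and unit eigenvector. If $\omega>(1-\gamma)\lambda_1$, then $\varphi^2$ gives weight at least $1-3T$ to rings close to an undeleted flat ring.

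In particular, the block $V_Q$ of non-flat rings has norm $\mu\le(1-\gamma)\lambda_1$.

### B. Proof of Theorem 1

*Step 1: excursions.* For $z>\mu$, eliminate the non-flat rings by defining

$$G_{ab}(z)=V_{ab}+V_{aQ}(z-V_Q)^{-1}V_{Qb}=\sum_{k\ge1}W^{ab}_kz^{1-k},\qquad h_a=z-G_{aa}.\tag7$$

The coefficient $W_k^{ab}$ is the weight of $k$-step excursions, that is, paths from $a$ to $b$ with no flat intermediate ring.

On $z>\mu$ we have $h_a'\ge1$, and the only zero of $h_a$ is $\Lambda_a$. The eigenvalues of $V$ above $\mu$ are the zeros of $h_0h_1-G_{01}^2$. By interlacing there are at most two.

The unit Perron vector $\psi$ of $V$ satisfies

$$h_0(\lambda_1)\psi_0^2=h_1(\lambda_1)\psi_1^2=G_{01}(\lambda_1)\psi_0\psi_1 .\tag8$$

Also $\psi_Q=(\lambda_1-V_Q)^{-1}\sum_aV_{Qa}\psi_a$, so Lemma 2 gives $\psi_0^2+\psi_1^2\ge1/K$.

The quantity $\psi_a\psi_bW_k^{ab}\lambda_1^{-k}$ is the probability of such an excursion between rings $0$ and $k$. The two lemmas therefore give

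$$\psi_0\psi_1W_k^{01}\lambda_1^{-k}\le k(cx)^n,\qquad W_k^{ab}\lambda_1^{-k}\le(1-\gamma)^{k-2}.\tag9$$

Use the first bound for $k\le k_0=4n\beta/\gamma$, and the second beyond $k_0$. The right side of (8) is then at most $Kx^n$. Since $\lambda_1-\Lambda_a\le h_a(\lambda_1)$, we obtain

$$\lambda_1-\max(\Lambda_0,\Lambda_1)\le Kx^n\qquad(|\zeta|\le5).\tag{10}$$

*Step 2: the line.* By (10), Lemma 2 applies to the larger $\Lambda_a$. Its eigenvector $\varphi$ is thus concentrated on rings close to $a$, and first-order perturbation theory gives

$$\partial_\zeta\ln\Lambda_a=\sum_\tau\varphi(\tau)^2|\tau|^2=n(a+O(T)).$$

Suppose $\Lambda_1\ge\Lambda_0$ at $\zeta=-5$. For rings close to $1$, the eigenvalue equation gives $\varphi(\tau)\le4\cdot3^{n/2}e^{-5(1-T)n/2}$. Their total weight is then at most $16(9e^{-5(1-T)})^n<1/2$, a contradiction.

The same estimate, with $\lambda_1\ge e^{5n}$, excludes $\Lambda_0\ge\Lambda_1$ at $\zeta=5$. So $\delta$ changes sign, and at every zero $\partial_\zeta\delta=n(1+O(T))>0$. Part (a) follows by the implicit function theorem.

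*Step 3: the crossing.* At the chosen point, $\Lambda_0=\Lambda_1=\Lambda$ and $1\le h_a(\lambda_1)/(\lambda_1-\Lambda)\le K$. Equation (8) then shows that both $\psi_0$ and $\psi_1$ exceed $1/K$.

A complex change of size $\rho$ in $(\ln z,\beta,\zeta)$ multiplies the modulus of each $k$-step path weight by at most $e^{cn\rho k}$. Take $\rho=1/(cnk_0)$ and use (9) as before. In a polydisc of radius $1/K$ around $(\Lambda,\beta_*,\zeta_*)$, the functions $G_{ab}$ are then analytic, with

$$|G_{aa}|\le K,\qquad |G_{01}|\le Kx^n.$$

Since $h_a'(\Lambda)\ge1$, Cauchy's estimates provide a circle $|z-\Lambda|=1/K$ on which $|h_a|\ge1/K$. It encloses exactly one zero $\Lambda_a$ of $h_a$. Both facts persist in a smaller parameter polydisc, still of radius $1/K$.

By Rouché's theorem, the circle encloses two zeros $\lambda_\pm$ of $h_0h_1-G_{01}^2$. For analytic $F$, the argument principle gives

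$$F(\lambda_+)+F(\lambda_-)-F(\Lambda_0)-F(\Lambda_1)=-\frac1{2\pi i}\oint F'(z)\ln\Big(1-\frac{G_{01}^2}{h_0h_1}\Big)dz.\tag{11}$$

For $F=\ln z$ and $F=\ln^2z$, the right side is analytic in the parameters and $O(Kx^{2n})$. This proves (5), with errors $O(Kx^{2n})$, and the upper bound in (4).

At the center,

$$K(\lambda_1-\Lambda)^2\ge h_0(\lambda_1)h_1(\lambda_1)=G_{01}(\lambda_1)^2\ge V_{01}^2\ge x^{2n}/K.$$

Interlacing gives $\lambda_-\le\Lambda$, so the lower bound in (4) follows. This proves (b).

*Step 4: the odd block.* We have $\|\tilde V_Q\|\le\mu$. The analogues $\tilde G_{ab}$ and $\tilde h_a$ of (7) contain the same excursions, with a factor $-1$ per core wall.

An excursion from $1$ to $1$ with an odd number of walls reverses $S$, so the second bound of Lemma 1(i) applies to it. Repeating the summation of Step 3 gives, at real points,

$$|\tilde G_{01}|\le Kw,\qquad\tilde h_1=h_1+O(Kw^2),\qquad\tilde h_0\ge h_0+2\eta .\tag{12}$$

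The term $2\eta$ comes from the one-step excursion.

Thus $\tilde h_1$ has a zero at $\Lambda_1+O(Kw^2)$, which is an eigenvalue of a principal submatrix of $\tilde V$. The largest odd eigenvalue $\tilde\lambda$ therefore lies between $\Lambda_1-Kw^2$ and $\lambda_+$.

For $n>J_c$ we have $n-J_c\ge n/c$, hence $\eta\ge Kw$ at small $T$. If $|\delta|\le\eta/K$, then (12) gives $\tilde h_0(\tilde\lambda)\ge\eta$. The equation $\tilde h_0\tilde h_1=\tilde G_{01}^2$ now yields $\tilde\lambda=\Lambda_1+O(Kw^2/\eta)$.

It remains to order the eigenvalues. By interlacing and (12), all other odd eigenvalues are at most $\Lambda_0-\eta/K$. The remaining even ones are at most $\mu$. Both bounds lie below $\lambda_-$ in the stated window.

Finally, with $R=\sqrt{\delta^2/4+r}$, we have $\ln(\Lambda_1/\lambda_-)=\delta/2+R+O(Kw^2)$. The quantity $\delta/2+R\ge r/2R$ exceeds the error $Kw^2/\eta$, so $\tilde\lambda>\lambda_-$. ∎

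## IV. Thermodynamics

### A. Magnetic quadrupole

The quadrupole is $q=\langle S^2\rangle=n^{-1}\partial_\zeta\ln\lambda_1$. Differentiating (5) and using Cauchy's estimates gives, within distance $1/K$ of the line and at fixed $T$,

$$q=\frac12+\frac{\delta}{2\sqrt{\delta^2+4w^2}}+O(T),\qquad\delta=n(\zeta-\zeta_p)(1+O(T)).\tag{13}$$

Since $\ln\lambda_1$ is convex in $\zeta$, $q$ is monotone. It therefore passes from nearly $0$ to nearly $1$ in a single step, whose width in $D$ is of order $Tw/n$.

### B. Internal energy, specific heat and correlation lengths

Now fix $D$ and vary the temperature through a point $T_*$ of the line. The effective latent heat per unit cell is

$$L=\partial_\beta\delta\big|_D=nT_*\,d_p'(T_*)\,(1+O(T_*)).\tag{14}$$

Set $X=L(\beta-\beta_*)/2w$ and $\epsilon=Kw/L^2$. Following [3], let $\Omega_k=\lambda_k/\lambda_1$ and $\xi_k=-1/\ln\Omega_k$. Let $T_p$ and $T_{p'}$ be the positions of the peaks of $\Omega_3$ and of the specific heat $C$, and let $T_0$ solve $1+\Omega_3=2\Omega_2$.

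**Theorem 2.** If $\epsilon$ is small, then for bounded $X$

$$U=U_*-\frac L2\Big[\frac X{\sqrt{1+X^2}}+O(\epsilon)\Big],\qquad C=\frac{\beta_*^2L^2}{4w}\Big[(1+X^2)^{-3/2}+O(\epsilon)\Big],\tag{15}$$

where $U_*$ is a constant. If also $n>J_c$, then

$$\xi_3^{-1}=2w\big[\sqrt{1+X^2}+O(\epsilon)\big],\qquad\xi_2^{-1}=w\big[\sqrt{1+X^2}-X+O(\epsilon+Kw/\eta)\big].\tag{16}$$

In that case $T_p$, $T_{p'}$ and $T_0$ all lie at $X=O(\epsilon+Kw/\eta)$.

*Proof.* By Theorem 1, $|L|\le K$, and Cauchy's estimates give

$$\delta=2w[X+O(\epsilon X^2)],\qquad r=w^2[1+O(\epsilon X)].$$

The nonlinear part of $g$ is $O(w\epsilon X^2)$. These bounds hold on a complex neighborhood of any bounded real interval of $X$, so they may be differentiated.

Equations (15) and (16) follow from (5) and (6), using $U=-\partial_\beta\ln\lambda_1$ and $C=\beta^2\partial_\beta^2\ln\lambda_1$. The extrema of $C$ and $\xi_3$ at $X=0$ are nondegenerate, so the errors move them by $O(\epsilon)$.

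Equation (11) with $F=z$, together with (6), gives

$$\lambda_1+\lambda_3-2\lambda_2=\Lambda_0-\Lambda_1+O(Kw^2/\eta),$$

which locates $T_0$. ∎

The empirical condition $1+\Omega_3=2\Omega_2$ of [3] is thus the level crossing condition $\Lambda_0=\Lambda_1$, up to $O(Kw^2/\eta)$. The tails of the scaling functions for $C$ and $\xi_3$ have the pseudo-critical exponents $\alpha=3$ and $\nu=1$ of [13]. The scaling function for $\xi_2$ is monotone and has no peak.

### C. Pseudo-critical temperature and giant peak

**Theorem 3.** Fix $n$ and let $T\to0$. The pseudo-critical line satisfies

$$n\zeta_p=\ln(1+\eta)+nx^4\big(2\sinh\zeta_p+ye^{\zeta_p}\big)+O\big(x^6(y+\eta)+\eta^2y^{n-1}\big),\tag{17}$$

and along it

$$w\sim e^{-n/2T},\qquad L\sim\tfrac12J_c\,e^{-J_c/2T}+n(2+J_1)\,e^{-(2+J_1)/T}.\tag{18}$$

For a small fixed $\zeta_0>0$,

$$\max_{|\zeta|\le\zeta_0}C=(1+o(1))\frac{L^2}{4T^2w}+o(1).\tag{19}$$

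Restoring $J_s$, this maximum diverges if

$$\min\big(J_c/2,\ 2J_s+J_1\big)\le nJ_s/4,\tag{20}$$

and tends to zero otherwise.

*Proof.* Treat $x,y,\eta,\zeta$ as independent variables near the origin, where $V_Q=0$. By (7) and (11), with a fixed circle around $z=1$, the functions $\Lambda_a$, $g$ and $r$ are convergent power series.

Every excursion from $0$ to $1$ breaks a bond on each axial line. When $y=\eta=0$, only the one-step excursion breaks no others. Hence $G_{01}/x^n$ and $r/x^{2n}$ are analytic and equal $1$ at the origin, which gives $w\sim x^n$.

Next consider excursions from $a$ to $a$. A finite set of two or more shell sites has at least six boundary bonds. A core reversal inside a ferromagnetic shell with at most one vacancy costs at least $\eta^2y^{n-1}$. Hence, modulo monomials divisible by $x^6$ or $\eta^2y^{n-1}$,

$$G_{00}=1+\eta+\frac{nx^4e^\zeta(1+y)(1+\eta)^2}z,\qquad G_{11}=e^{n\zeta}+\frac{nx^4e^{(2n-1)\zeta}}z .$$

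Solving $z=G_{aa}(z)$ gives

$$\delta=n\zeta-\ln(1+\eta)-nx^4(2\sinh\zeta+ye^\zeta)+\Delta,$$

where $\Delta$ consists of such monomials.

At $y=\eta=\zeta=0$ the state $\tau=-1$ is absent, and $\tau\mapsto1-\tau$ is an exact symmetry. There $\delta=0$ for every $x$. So each monomial of $\Delta$ is divisible by $x^6y$, $x^6\eta$, $x^6\zeta$ or $\eta^2y^{n-1}$, which proves (17).

We can now write $\delta=(\zeta-\zeta_p)A$, with $A=n+O(x+y+\eta)$ analytic. The series for $n\zeta_p$ is $\eta+nyx^4$ plus higher multiples of $\eta$ and $yx^4$. Let primes denote $\partial_\beta$ at fixed $D$. Termwise differentiation gives (18), and also

$$\delta'=(1+o(1))L+O(|\delta|),\qquad \delta'',g''=O(x+y+\eta),\qquad r',r''=O(r).$$

We have $C=\beta^2(g''+R'')$, where

$$R''=\frac{\delta'^2r}{4R^3}+\frac{\delta\delta''}{4R}+\frac{r''}{2R}-\frac{\delta\delta'r'+r'^2}{4R^3}.$$

Since $|\delta|\le2R$ and $\sqrt r\le R$, it follows that

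$$C=(1+o(1))\frac{\beta^2L^2r}{4R^3}+O\big(\beta^2(x+y+\eta)\big).$$

For $|\zeta-\zeta_p|\ge\sqrt w$, the ratio $r/R^3$ is $O(\sqrt w)$. Elsewhere $r\sim w^2$, so the maximum of $r/R^3$ is asymptotic to $1/w$. This proves (19), and (20) follows from (18). ∎

The cheapest shell excitations, of energy $2J_s$, do not enter (20). The symmetry cancels their effect between the two phases to all orders. When (20) is strict, $\epsilon\to0$ and Theorem 2 applies.

For the hexagonal wire, (20) reduces to $J_c\le3J_s$. For $n\ge10$, the shell alone produces a giant peak when $J_1\le(n/4-2)J_s$, whatever the value of $J_c$. The phase boundary has zero residual entropy in all these cases, so that quantity does not decide whether the peak appears.

For the couplings of [3], we obtain

$$C_{\max}\sim\frac{e^{2/T}}{16T^2},\qquad\xi_{3,\max}\sim\frac12e^{3/T},\qquad\frac{2T^2w}L\sim4T^2e^{-5/2T},$$

where the last quantity is the thermal width. The temperatures $T_p$, $T_{p'}$ and $T_0$ differ by at most $T^{-c}e^{-9/2T}$, which is exponentially smaller than this width.

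As a check, substitute the entry $D=-2.499$, $T_p=0.1547649092$ from Table I of [3] into (17). The left side and the displayed terms on the right both equal $0.0387685$ to seven decimals.

### D. Limit of large circumference

**Theorem 4.**

(a) For fixed $T\le T_1$, as $n\to\infty$, the free energy per shell spin tends to that of the square-lattice Blume–Capel model in the field $J_1/2$. Moreover $d_p(T)$ converges to a limit $d_\infty(T)$, at which the limiting quadrupole jumps from $O(T)$ to $1-O(T)$. This limit satisfies

$$T\ln\big(1+e^{-(J_1+6)/T}\big)\le d_\infty(T)\le5T.\tag{21}$$

(b) There is $d_0>0$ with the following property. For each $\kappa>0$ and all sufficiently large even $n$, every $d\in(0,d_0)$ equals $d_p(T_*)$ for some $T_*\in(d/5,T_1)$. Outside a set of $d$ of measure at most $\kappa T_1$, all such crossings satisfy

$$|L|/T_*\ge\kappa n/2,\qquad\epsilon\le e^{-n/3T_*}.$$

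For these $d$, Theorem 2 gives an entropy step of at least order $n$. The peak height and the inverse thermal width are both $\exp[n(1/2T_*+O(\ln(1/T_*)))]$.

*Proof.* Freeze the core, and expand the shell partition function in the exchange couplings. Each term has a nonnegative spin sum, multiplied by a product of core spins. The partition function is therefore largest for a uniform core, and

$$\lambda^{BC}\le\lambda_1\le(1+\eta)\lambda^{BC},$$

where $\lambda^{BC}$ is the Perron eigenvalue with a uniform core. This identifies the limit $p(\zeta)=\lim n^{-1}\ln\lambda_1$.

By (13) and monotonicity, $q\le cT$ for $\zeta\le\zeta_p-\sqrt w$, and $q\ge1-cT$ for $\zeta\ge\zeta_p+\sqrt w$. Take any limit point of $\zeta_p$. The convex function $p$ has slope at most $cT$ to its left and at least $1-cT$ to its right. Only one point has this property, which proves the convergence and the jump.

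For the lower bound in (21), consider the uniform-core model on a torus, with $\zeta\ge0$. Suppose a site has $k_+$, $k_0$ and $k_-$ neighbors equal to $1$, $0$ and $-1$. The conditional odds of $\tau=1$ against $\tau\neq1$ at that site are

$$\frac{e^\zeta x^{k_0+4k_-}}{x^{k_++k_-}+e^\zeta y\,x^{k_0+4k_+}}\le\frac{e^\zeta}{1+yx^{12}}\,x^{4-2k_+}.$$

At $\zeta=\ln(1+yx^{12})$, the right side equals the odds in a zero-field Ising ferromagnet, and it increases with $k_+$. Holley's inequality [14] states that such an ordering of conditional probabilities implies stochastic domination. So the density of $\tau=1$ is at most $1/2$.

The density $\rho_-$ of $\tau=-1$ is $O(T)$, because the pressure is at least $\zeta$ and at most $\ln3-\beta J_1\rho_-+\zeta q$. Hence $q\le\frac12+O(T)$ at this value of $\zeta$, and the jump cannot lie to its left. This proves (21).

For (b), let $d_0$ be half the lower bound in (21) at $T_1$. For large $n$ and $0<d<d_0$, we have $d_p(d/5)<d<d_p(T_1)$, so a crossing exists.

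The image under $d_p$ of the set $\{T\le T_1:|d_p'(T)|\le\kappa\}$ has measure at most $\kappa T_1$. For every other $d$, (14) gives the bound on $L$, and (4) then gives the bound on $\epsilon$. ∎

## V. Conclusion

The pseudo-transition found numerically in [3] is established here at low temperature, for every even circumference. The spectral isolation and the interface cost assumed in effective descriptions are proved uniformly in $n$. Condition (20) decides exactly when the specific heat peak diverges, and a true first-order transition appears in the limit of infinite circumference.

The results have three limitations. We have not optimized $T_1$, so the error bounds are not certified at the temperatures simulated in [3]. The chessboard argument uses even $n$ and zero magnetic field. Finally, for temperature sweeps in wide wires, Theorem 4(b) leaves out a small set of crystal fields, which we expect to be unnecessary.

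## Appendix A: Contour estimates (Lemma 1)

Attach to each shell site a copy of its core spin. Constrain the copies in each ring to agree, and couple them axially with strength $J_c/n$. This gives a nearest-neighbor model on the torus $\mathbb Z_n\times\mathbb Z_N$. For even $n$ and $N$, it is reflection positive across lines of sites.

The chessboard estimate [11] bounds the probability of prescribed patterns on distinct plaquettes by a product with one factor per plaquette. Each factor is the $nN$-th root of the probability of the configuration obtained by reflecting that pattern over the whole torus.

By (2), the partition function is at least $\max(1,e^\zeta)^{nN}$. A pattern therefore has factor at most $x^{E/2}$, where $E$ is the sum of $(S_u-S_v)^2$ over its four edges. We have $E\ge2$ if $S$ is not constant, and $E\ge4$ if both $+1$ and $-1$ occur.

There are at most $324$ patterns. These two events thus cost at most $324x$ and $324x^2$ per plaquette, also in the limit $N\to\infty$.

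For $s\in\{0,\pm1\}$, draw the dual edges separating $S=s$ from $S\ne s$. All dual vertices have even degree. An *$s$-contour* $\Gamma$ is a connected component, and $|\Gamma|$ is its number of plaquettes. At most $16^\ell$ connected sets of $\ell$ plaquettes contain a given plaquette, so for small $x$ all contours are finite.

*(i)* In the first event, some $0$-contour between the two rings crosses a fixed axial line an odd number of times. Since degrees are even, it crosses every axial line an odd number of times, and so $|\Gamma|\ge n$. The probability is at most

$$k\sum_{\ell\ge n}(16\cdot324x)^\ell\le k(cx)^n.$$

In the second event, there is such a contour for $s=1$ and another for $s=-1$. Their common plaquettes contain both signs and cost $324x^2$. The bound is therefore the square of the previous one.

*(ii)* Consider the $0$-contours that cross ring $i$. Suppose that none of them crosses the axial lines through sites $j$ and $j'$. Each then stays in one of the two strips between these lines, and crosses the ring there an even number of times. Hence $S_{j,i}^2=S_{j',i}^2$.

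A contour crosses at most $\min(|\Gamma|,n)$ axial lines and at most $|\Gamma|$ rings. It follows that

$$\sum_{i=1}^ku(\tau_i)\le\sum_\Gamma v(|\Gamma|),\qquad v(\ell)=\min(\ell,\ell^2/n),$$

where the sum runs over contours crossing one of the $k$ rings.

Expand $\prod_\Gamma[1+(e^{v(|\Gamma|)}-1)]$, and use $e^{v(\ell)}-1\le\ell^2e^\ell/n$. Distinct $0$-contours are disjoint, so the chessboard bound gives

$$\Big\langle e^{\sum_iu(\tau_i)}\Big\rangle\le\exp\Big[nk\sum_{\ell\ge1}(16\cdot324x)^\ell\,\frac{\ell^2e^\ell}n\Big]\le e^{cxk}.\qquad∎$$

## Appendix B: Spectral separation (Lemma 2)

Regard $u$ as a diagonal matrix. Letting $k\to\infty$ in Lemma 1(ii) and using the Perron–Frobenius theorem gives $\|e^{u/2}Ve^{u/2}\|\le e^{cx}\lambda_1$. Consequently

$$(1-\gamma)\lambda_1<\langle\varphi,V\varphi\rangle\le e^{cx}\lambda_1\langle\varphi,e^{-u}\varphi\rangle .$$

On rings with $u>T$ we have $1-e^{-u}\ge T/2$. Their weight is thus at most $2\beta(\gamma+cx)$, which is below $T$ for $\gamma\le T^2/4$ and small $T$. Every other ring is close to $0$ or to $1$.

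Suppose that the rings close to a deleted flat ring $a$ have weight greater than $T$. One of them then has $\varphi(\tau)\ge(T3^{-n})^{1/2}$.

For $|\zeta|\le5$ we have $1\le\lambda_1\le c^n$, and the eigenvalue equation gives $\varphi(\tau)\le c^ny^{m(\tau)/2}$. Hence $m(\tau)\le cnT\ln\beta$, and $\tau$ differs from $a$ at no more than $cnT\ln\beta$ sites.

Each such site costs at most a factor $e^{-c\beta}$ in (3). Therefore

$$B=\langle a|V|\varphi\rangle\ge\beta^{-cn}.$$

The compression of $V$ to the span of $\varphi$ and $|a\rangle$ has a largest eigenvalue $\lambda\le\lambda_1$ satisfying $(\lambda-\omega)(\lambda-V_{aa})=B^2$. Thus

$$\lambda_1-\omega\ge B^2/\lambda_1\ge\beta^{-c'n}\lambda_1,$$

with $c'$ independent of $\gamma$. Choosing $\gamma<\beta^{-c'n}$ contradicts the hypothesis on $\omega$.

So the rings close to each deleted flat ring have weight at most $T$, and the lemma follows. ∎

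## References

1. R. G. B. Mendes, F. C. Sá Barreto and J. P. Santos, arXiv:1706.05630.
2. J. A. Cuesta and A. Sánchez, J. Stat. Phys. **115**, 869 (2004).
3. R. A. Pimenta, O. Rojas and S. M. de Souza, arXiv:2108.01729.
4. S. M. de Souza and O. Rojas, Solid State Commun. **269**, 131 (2018).
5. O. Rojas, *Spectral mechanism and nearly reducible transfer matrices for pseudotransitions in one-dimensional systems*, arXiv:2511.18109.
6. O. Rojas, *Weak irreducibility as a spectral criterion for phase coexistence*, arXiv:2608.23757.
7. W. Yin, Phys. Rev. Research **6**, 013331 (2024).
8. V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983).
9. C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **145**, 235 (1992).
10. C. Borgs, Nucl. Phys. B **384**, 605 (1992).
11. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in Lecture Notes in Mathematics **1970** (Springer, 2009).
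12. A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Commun. Math. Phys. **228**, 219 (2002).
13. O. Rojas, J. Strečka, M. L. Lyra and S. M. de Souza, Phys. Rev. E **99**, 042117 (2019).
14. R. Holley, Commun. Math. Phys. **36**, 227 (1974).
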